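\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Ls}{\mathcal{L}^1_s}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A sharp integral criterion for semilinear equations with Hardy potential and fractional Laplacian of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We characterize the continuous functions $f\ge0$ for which $\Ds u-\gamma|x|^{-2s}u=|x|^\theta f(u)$ has a solution, or a supersolution, that is bounded away from zero near the origin. The result holds for $0<s<N/2$ and for every positive $\gamma$ up to the Hardy constant, and $f$ need not be monotone. The criterion is the convergence of one integral, which acquires a logarithmic factor at the Hardy constant.}

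\section*{Introduction}
Fix $N\ge1$, $0<s<N/2$, $\theta>-2s$ and a continuous function $f:[0,\infty)\to[0,\infty)$. We ask when the equation
\begin{equation}\label{eq}
Lu:=\Ds u-\gamma|x|^{-2s}u=|x|^\theta f(u)
\end{equation}
has a positive solution in some ball $B\subset\R^N$ with center $0$. The unknown belongs to the space $\Ls$ of functions with
$$
\|u\|_{\Ls}=\int_{\R^N}\frac{|u|}{1+|x|^{N+2s}}\,dx<\infty,
$$
and $\Ds u$ is the distribution $\varphi\mapsto\int_{\R^N}u\,\Ds\varphi\,dx$. On test functions, $\Ds$ is the Fourier multiplier $|\xi|^{2s}$.

The coefficient $\gamma$ ranges over $(0,\gamma_0]$, where $\gamma_0$ is the best constant in the Hardy inequality of order $s$, see \cite{Herb,Yaf}. Each such $\gamma$ equals
\begin{equation}\label{gamma}
\gamma_\alpha=2^{2s}\,\frac{\Gamma\left(\frac{N+2s+2\alpha}{4}\right)\Gamma\left(\frac{N+2s-2\alpha}{4}\right)}{\Gamma\left(\frac{N-2s-2\alpha}{4}\right)\Gamma\left(\frac{N-2s+2\alpha}{4}\right)}
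\end{equation}
for exactly one $\alpha\in[0,\frac{N-2s}{2})$. Throughout the paper $\gamma=\gamma_\alpha$ and
$$
a=\frac{N-2s}{2},\qquad \tau=a-\alpha,\qquad p_*=1+\frac{2s+\theta}{\tau},\qquad
\kappa=\begin{cases}0&\text{if }\alpha>0,\\ 1&\text{if }\alpha=0.\end{cases}
$$

Power nonlinearities $f(u)=u^p$ are well understood when $s\le1$. For $s=1$ and $\theta=0$, Brezis, Dupaigne and Tesei \cite{BDT} proved that positive solutions exist if $1<p<p_*$, and that there is no positive supersolution in a punctured ball if $p\ge p_*$. Fall \cite{Fall} obtained the same dichotomy for $s\in(0,1)$ by means of the Caffarelli--Silvestre extension. The Dirichlet problem was studied in \cite{BMP} and the linear theory in \cite{CW}. Chen, Wang and Hajaiej \cite{CWH} treated weights $|x|^\theta$, exponents $p>0$ and exterior domains. For the bilaplacian with a power nonlinearity, see \cite{PP}.

For general $f$, sharp criteria are known for a different problem, in which there is no potential and the obstruction lies at infinity. Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ} found an integral condition on $f$ near $0$ that is equivalent to the solvability of $-\Delta u\ge f(u)$ in exterior domains. Jleli and Samet \cite{JS} recently did the same for $\Ds u\ge f(u)$ in $\R^N$, with $s\in(0,1)$.

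We show that the solvability of \eqref{eq} is decided by the condition
\begin{equation}\label{C}
\int_e^\infty\frac{f(\sigma)}{\sigma^{p_*+1}}\,(\log\sigma)^{\kappa}\,d\sigma<\infty .
\end{equation}
The first theorem says that it is sufficient.

\begin{Theorem}\label{th:ex}
Assume \eqref{C}. For every $A>0$ there are a ball $B$ centered at $0$ and a radial function $u\in\Ls\cap C(\R^N\setminus\{0\})$ such that $|x|^\theta f(u)\in L^1(B)$, equation \eqref{eq} holds in $\calD'(B)$, and
$$
\frac A2\le |x|^\tau u(x)\le 2A\quad\text{in }\R^N\setminus\{0\},\qquad \lim_{x\to0}|x|^\tau u(x)=A .
$$
\end{Theorem}

The second says that it is necessary, even for supersolutions.

\begin{Theorem}\label{th:ne}
Assume that \eqref{C} fails. Let $u\in\Ls$ satisfy $u\ge0$ in $\R^N$, $f(u)\in L^1_{loc}(B\setminus\{0\})$ and
\begin{equation}\label{super}
Lu\ge|x|^\theta f(u)\quad\text{in }\calD'(B\setminus\{0\}).
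\end{equation}
\begin{enumerate}
\item[(i)] If $s\le1$, then $u=0$ a.e.\ in $B$.
\item[(ii)] Let $s>1$. Suppose that $\Ds u\ge0$ in $\calD'(B)$, or that
\begin{equation}\label{growth}
\liminf_{\sigma\to\infty}\sigma^{-q}f(\sigma)>0\quad\text{for some } q>\frac{N+\theta}{N-2s}.
\end{equation}
Then $\int_B|x|^{-N}u\,dx<\infty$. In particular, the mean of $u$ over $\{|x|<r\}$ tends to $0$ as $r\to0$.
\end{enumerate}
\end{Theorem}

Thus, for every $s\in(0,N/2)$, condition \eqref{C} holds if and only if there is a ball $B$ such that \eqref{eq} has a nonnegative solution in $\calD'(B)$ with $\essinf_Bu>0$. The same is true with ``supersolution'' in place of ``solution''. To our knowledge this criterion is new even for $s=1$.

When $f(u)=u^p$ with $p>1$, condition \eqref{C} reads $p<p_*$, and the solution can be rescaled to any given ball. So Theorems 0.1 and 0.2 of \cite{Fall} with $\gamma>0$ are the special case $s<1$, $\theta=0$. Since \eqref{growth} holds when $p\ge p_*$, we also obtain their counterpart in the punctured ball for every order $s>1$.

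Next let $f(\sigma)=\sigma^{p_*}(\log\sigma)^{-\beta}$ for large $\sigma$, a case that comparison with powers cannot decide when $\beta>0$. Solutions exist exactly when
$$
\beta>1\quad\text{if }\gamma<\gamma_0,\qquad\qquad \beta>2\quad\text{if }\gamma=\gamma_0 .
$$
Hence the Hardy constant behaves differently from all smaller coefficients, although powers do not detect this. Note also that \eqref{C} imposes no pointwise bound on $f$, since narrow peaks of any height are allowed.

\begin{Remark}
The conclusion of (ii) cannot in general be improved to $u=0$. Take $s=2$, $\theta=0$ and $u=|x|^m$ in the unit ball, with $m$ a large even integer, and $u=0$ outside. Then $Lu\ge|x|^{m-4}\ge u^p$ in that ball for every $p\ge1$.
\end{Remark}

The proofs use Riesz potentials in the variable $t=-\log|x|$ and no extension problem. For Theorem \ref{th:ne} we bound the measure $Lu$ from above by the means of $u$ (Lemma \ref{lem:linear}), and from below by integrals of $f$ (Lemmas \ref{lem:high} and \ref{lem:low}). The logarithm comes from the first bound. It corresponds to the weight $t$ in Atkinson's oscillation criterion \cite{Atk} for $y''+g(t)y^p=0$.

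For $s\ge1$ the lower bound is a level set argument in the spirit of Talenti \cite{Tal}. For $s<1$ we use two devices that appear in \cite{JS} for $\gamma=0$: passing to a radially nonincreasing minorant, and symmetrizing the kernel in a Pohozaev type identity. Here the kernel is the singular part of a radial fundamental solution of $L$. As in \cite{JS}, the identity also controls the mass of the right-hand side in the existence proof. When $s\le1/2$ the mass does not control the supremum of the solution. We then apply the identity on half-lines, where it acts like the Hamiltonian identity of \cite{CS}, and obtain a Morrey estimate that depends only on the primitive of $f$.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:prel}: Notations and preliminaries.
\item Subsection \ref{ss:rad}: Radial potentials.
\item Section \ref{s:comp}: Comparison principles and estimates near the pole.
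\item Section \ref{s:ne}: Nonexistence of positive supersolutions.
\item Section \ref{s:ex}: Existence of positive solutions.
\item Appendix \ref{s:app}: Construction of the radial fundamental solution.
\end{itemize}

\section{Notations and preliminaries}\label{s:prel}
We write $B_r=\{|x|<r\}$, and $c,C$ denote positive constants that may change from line to line. The Riesz potential of a measure $\mu$ is
$$
I\mu(x)=c_{N,s}\int_{\R^N}|x-y|^{-2a}\,d\mu(y),
$$
normalized so that $I\Ds\varphi=\varphi$ for $\varphi\in C_c^\infty(\R^N)$. For such $\varphi$ one has $|\Ds\varphi|\le C(1+|x|)^{-N-2s}$, uniformly on bounded subsets of $C_c^\infty(\R^N)$. We also recall that
\begin{equation}\label{mean}
\frac1{|B_r|}\int_{B_r}|x-y|^{-2a}\,dx\le C\max(r,|y|)^{-2a}.
\end{equation}
The following facts are standard; see \cite{Land,Sil} for (F1) and (F3).
\begin{enumerate}
\item[(F1)] If $\int(1+|y|)^{-2a}d|\mu|<\infty$, then $\|I\mu\|_{\Ls}$ is bounded by a multiple of this integral, and $\Ds I\mu=\mu$ in $\calD'(\R^N)$. If also $\mu\ge0$, then $I\mu$ is lower semicontinuous and equals, at every point, the limit of its means over balls centered there.
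\item[(F2)] Let $\Omega$ be open, $V\in C^\infty(\Omega)$, $Z\in\Ls$ and $\Ds Z=VZ$ in $\calD'(\Omega)$. Then $Z\in C^\infty(\Omega)$. For $\Omega'\subset\subset\Omega$ we have $\|Z\|_{C^1(\Omega')}\le C\|Z\|_{\Ls}$, with $C$ independent of $Z$.
\item[(F3)] Let $s\le1$, $u\in\Ls$, $u\ge0$ in $\R^N$ and $\Ds u\ge0$ in $\calD'(B)$. Then either $u=0$ a.e.\ in $B$, or $u$ is locally bounded below in $B$ by positive constants.
\end{enumerate}
For (F2), note that if $\zeta$ is a cut-off function, then $\Ds((1-\zeta)Z)$ is smooth in the interior of $\{\zeta=1\}$. So interior regularity for elliptic pseudodifferential operators applies to $\zeta Z$, and the estimate follows from the closed graph theorem.

\subsection{Radial potentials}\label{ss:rad}
We regard radial functions as functions of $t=-\log|x|$. Put
$$
k(t)=c_{N,s}\int_{S^{N-1}}(2\cosh t-2\omega_1)^{-a}\,d\omega .
$$
This function is even, positive and integrable, and $k(t)\le Ce^{-a|t|}$ for $|t|\ge1$. Polar coordinates give
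\begin{equation}\label{radial}
I\big(|x|^{-a-2s}\nu\big)=|x|^{-a}\,(k*\nu)(t).
\end{equation}
Here $\nu$ is a function of $t$. It may also be a measure on $\R$, in which case $|x|^{-a-2s}\nu$ stands for the measure $e^{-at}d\nu(t)\,d\omega$ on $\R^N\setminus\{0\}$. The Riesz composition formula \cite{Land} reads $I(|x|^{-a-2s+z})=\gamma_z^{-1}|x|^{-a+z}$, with $\gamma_z$ as in \eqref{gamma}. Equivalently,
\begin{equation}\label{K}
K(z):=\int_\R k(t)e^{zt}\,dt=\frac1{\gamma_z}\qquad\text{for }|\mathrm{Re}\,z|<a .
\end{equation}
In particular $L|x|^{-\tau}=0$ in $\calD'(\R^N)$.

The next proposition is proved in the Appendix.

\begin{Proposition}\label{prop:E}
There is a function $E=S+e^{-\alpha t}Q$ on $\R$ which satisfies $E=k+\gamma\,k*E$ and has the following properties.
\begin{enumerate}
\item[(a)] $S\in L^1(\R)$ is even, nonnegative and supported in $[-1,1]$. It is locally Lipschitz on $(0,\infty)$, and
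\begin{equation}\label{Sprime}
c\,t^{2s-2}\le -S'(t)\le C\,\frac{S(t)+1}{t}\qquad\text{for a.e. }t\in(0,1).
\end{equation}
\item[(b)] $S$ is bounded if $s>1/2$, and $S(t)\le C|t|^{3s/2-1}$ if $s\le1/2$. Moreover $|\widehat S(\xi)|\le C(1+|\xi|)^{-\min(2s,1)}$.
\item[(c)] $Q$ is Lipschitz on $\R$ and $Q(t)\to0$ as $t\to+\infty$. If $\alpha>0$, then $Q$ is bounded.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{lem:solve}
Let $\nu$ be a signed measure on $\R$ with $\|\nu\|_*:=\int e^{\alpha t}(1+|t|)^\kappa\,d|\nu|<\infty$, and let $W=|x|^{-a}(E*\nu)$. Then $\|W\|_{\Ls}\le C\|\nu\|_*$, $|x|^{-2s}W\in L^1_{loc}(\R^N)$, and $LW=|x|^{-a-2s}\nu$ in $\calD'(\R^N)$.
\end{Lemma}
\begin{proof}
Proposition \ref{prop:E} gives $\int e^{-a|t|}|E(t-t')|\,dt\le Ce^{\alpha t'}(1+|t'|)^\kappa$. So the integral of $e^{-a|t|}$ against $\gamma|E|*|\nu|+|\nu|$ is at most $C\|\nu\|_*$. This says that $\mu=\gamma|x|^{-2s}W+|x|^{-a-2s}\nu$ satisfies $\int(1+|y|)^{-2a}d|\mu|\le C\|\nu\|_*$. By \eqref{radial} and the equation for $E$ we have $W=I\mu$, and (F1) applies.
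\end{proof}

The following identity is a one-dimensional analogue of \cite[(2.7)]{JS}.

\begin{Lemma}\label{lem:sym}
Let $\nu\in H^1(\R)$ be nonnegative with compact support. Let $\phi$ be locally Lipschitz, or a multiple of the indicator function of a half-line. Then
$$
\int_\R\phi\,\nu\,(S*\nu)'\,dt=-\iint_{t'<t}\big(\phi(t)-\phi(t')\big)\,|S'(t-t')|\,\nu(t)\nu(t')\,dt'dt .
$$
\end{Lemma}
\begin{proof}
For the Lipschitz kernel $S_j=\min(S,S(1/j))$ the identity holds because $S_j'$ is odd. As $j\to\infty$, $S_j*\nu'\to S*\nu'$ in $L^2$, so the left-hand sides converge. On the right we use monotone convergence in the case of a half-line. In the Lipschitz case we use dominated convergence, since $tS'\in L^1$ by \eqref{Sprime}.
\end{proof}

\section{Comparison principles and estimates near the pole}\label{s:comp}
We begin with a form of Kato's inequality.

\begin{Lemma}\label{lem:kato}
Let $s\le1$, let $\Omega$ be open, and let $g:\Omega\times[0,\infty)\to[0,\infty)$ be continuous. Let $u_1,u_2,\dots\in\Ls$ be nonnegative, with $g(\cdot,u_i)\in L^1_{loc}(\Omega)$ and $\Ds u_i\ge g(\cdot,u_i)$ in $\calD'(\Omega)$. Then $\inf_iu_i$ has the same properties.
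\end{Lemma}
\begin{proof}
The function $\Phi(\sigma)=\frac12(\sigma+\sqrt{\sigma^2+\e})$ is convex, and $0\le\Phi'\le1$. For smooth $w\in\Ls$, convexity gives $\Ds\Phi(w)\le\Phi'(w)\Ds w$, see \cite{CC}. We apply this to mollifications of $u_1-u_2$ and pass to the limit:
$$
\Ds\big(u_1-\Phi(u_1-u_2)\big)\ge\big(1-\Phi'(u_1-u_2)\big)g(\cdot,u_1)+\Phi'(u_1-u_2)\,g(\cdot,u_2).
$$
Letting $\e\to0$ proves the claim for $\min(u_1,u_2)$, and hence for finite minima. These decrease to $\inf_iu_i$ and converge to it in $\Ls$. Fatou's lemma finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:remove}
Let $u\in\Ls$ be nonnegative, with $f(u)\in L^1_{loc}(B\setminus\{0\})$, and assume \eqref{super}. If $s\le1$, or if \eqref{growth} holds, then $\Ds u\ge0$ in $\calD'(B)$.
\end{Lemma}
\begin{proof}
Let $w\in\Ls$ be nonnegative, let $d\in[0,N]$, and suppose that
\begin{equation}\label{d}
\int_{B_r}w\,dx\le Cr^{N-d}\qquad\text{for } r\le1 .
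\end{equation}
Summing over dyadic annuli, we get
\begin{equation}\label{dd}
r^{-2s}\int_{\R^N}w\,(1+|x|/r)^{-N-2s}\,dx\le Cr^{N-2s-d}.
\end{equation}
Assume in addition that $d<N-2s$ and $\Ds w\ge0$ in $\calD'(B\setminus\{0\})$. Let $0\le\varphi\in C_c^\infty(B)$, and let $0\le\zeta\le1$ be a cut-off function equal to $1$ near $0$. Then
$$
\int w\,\Ds\varphi\,dx\ge\int w\,\Ds\big(\varphi\,\zeta(\cdot/r)\big)\,dx,
$$
and the right-hand side tends to $0$ with $r$ by \eqref{dd}. So $\Ds w\ge0$ in $\calD'(B)$.

If $s\le1$, Lemma \ref{lem:kato} with $g=0$ allows us to take $w=\min(u,j)$ and $d=0$. We then let $j\to\infty$.

If \eqref{growth} holds, then $u^q\le C(f(u)+1)$. Suppose that $w=u$ satisfies \eqref{d}, as it does for $d=N$. Testing \eqref{super} with dilates of a bump function supported in an annulus and using \eqref{dd}, we obtain $\int_{B_r\setminus B_{r/2}}u^q\,dx\le Cr^{N-2s-\theta-d}$ for small $r$. By H\"older's inequality and summation, \eqref{d} holds with $(d+2s+\theta)/q$ in place of $d$. The iterates of this map, starting from $N$, decrease to $(2s+\theta)/(q-1)\in(0,N-2s)$. So finitely many steps give $d<N-2s$.
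\end{proof}

\begin{Definition}
A nonnegative $u\in\Ls$ is a \emph{singular supersolution} for $f$ if, for some ball $B$ centered at $0$, we have $f(u)\in L^1_{loc}(B\setminus\{0\})$, inequality \eqref{super} holds, $\Ds u\ge0$ in $\calD'(B)$, and $\int_B|x|^{-N}u\,dx=\infty$.
\end{Definition}

For such a function, $Lu$ is a nonnegative measure on $B\setminus\{0\}$. Fix $B_R\subset\subset B$ and let $\mu$ be the restriction of the measure $\Ds u$ to $B_R$. Then $\mu$ is finite, and $\mu\ge\gamma|x|^{-2s}u\,dx$ in $B_R$. By (F1) and (F2),
\begin{equation}\label{riesz}
u=I\mu+h,\qquad h\in C^\infty(B_R).
\end{equation}
We put
$$
M(r)=\frac1{|B_r|}\int_{B_r}u\,dx,\qquad D(r)=\int\max(r,|y|)^{-2a}\,d\mu(y).
$$
Since $u\ge0$, we have $M(\lambda r)\le\lambda^{-N}M(r)$ for $0<\lambda<1$. In this section and the next, constants may depend on $u$ but not on $r$.

\begin{Lemma}\label{lem:basic}
Let $u$ be a singular supersolution. Then $M(r)\to\infty$ as $r\to0$. Moreover there is $r_0<\min(1,R/2)$ such that, for $r\le r_0$ and $0<\lambda<1$,
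\begin{gather}
cD(r)\le\essinf_{B_r}u\le M(r)\le CD(r),\label{harnack}\\
\essinf_{B_{\lambda r}}u\ge c\log(1/\lambda)\,M(r),\label{grow}\\
u\ge I(\mu|_{B_{r_0}})\quad\text{a.e.\ in }B_{r_0}.\label{comp}
\end{gather}
The constants do not depend on $\lambda$.
\end{Lemma}
\begin{proof}
As $r\to0$ we have
\begin{equation}\label{div}
D(r)\ge\int_{|y|\ge r}|y|^{-2a}d\mu\ge\gamma\int_{B_R\setminus B_r}|y|^{-N}u\,dy\to\infty .
\end{equation}
If $x\in B_r$, then $|x-y|\le2\max(r,|y|)$, and so $I\mu(x)\ge cD(r)$. By \eqref{mean}, the mean of $I\mu$ over $B_r$ is at most $CD(r)$. Since $h$ is bounded in $B_{R/2}$, this proves \eqref{harnack} for small $r$, and $M(r)\to\infty$.

The same kernel bound and \eqref{div} show that $I(\mu|_{B_R\setminus B_{r_0}})\ge|h|$ in $B_{r_0}$ if $r_0$ is small. This gives \eqref{comp}. Finally,
$$
D(\lambda r)\ge\gamma\int_{B_r\setminus B_{\lambda r}}|y|^{-N}u\,dy\ge c\log(1/\lambda)\essinf_{B_r}u,
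$$
and \eqref{grow} follows from \eqref{harnack}.
\end{proof}

The next estimate is the source of the logarithm in \eqref{C}.

\begin{Lemma}\label{lem:linear}
Let $u$ be a singular supersolution and let $r_1=e^{-2}r_0$. For $r<r_1$,
$$
\int_{r\le|x|\le r_1}|x|^{-a-\alpha}\,\big|\log|x|\big|^\kappa\,d(Lu)\le C\,r^\tau M(r).
$$
\end{Lemma}
\begin{proof}
Put $T=-\log r_0$, $b=-\log r$ and $P(t)=\gamma e^{\alpha t}k(t)$. For $t>T$ let $Y(t)$ be the mean of $|x|^\tau u$ over the sphere $|x|=e^{-t}$, and let $Y=0$ for $t\le T$. Let $n$ be the image under $x\mapsto-\log|x|$ of the measure $(\gamma|S^{N-1}|)^{-1}|x|^{-a-\alpha}Lu$ on $B_{r_0}\setminus\{0\}$. Taking spherical means in \eqref{comp}, we find
$$
Y\ge P*(Y+n)\quad\text{a.e.\ in }(T,\infty).
$$
Write $\Pi\phi(t)=\int P(\sigma)\phi(t+\sigma)\,d\sigma$. If $\phi\ge0$ is bounded with compact support in $[T,\infty)$, then $\int Y\phi\,dt<\infty$, and Tonelli's theorem gives
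\begin{equation}\label{test}
\int\Pi\phi\,dn\le\int Y\,(\phi-\Pi\phi)\,dt .
\end{equation}
We claim that $\phi$ can be chosen so that
\begin{equation}\label{phi}
\begin{gathered}
\Pi\phi(t)\ge c\,t^\kappa\quad\text{on }[T+2,b],\\
(\phi-\Pi\phi)(t)\le Ce^{\tau(t-b)}\min\big(1,e^{-2a(t-b)}\big)\quad\text{on }\R,
\end{gathered}
\end{equation}
with constants independent of $b$.

\emph{Case $\alpha>0$.} By \eqref{K}, $\Pi$ fixes the functions $1$ and $e^{-2\alpha t}$. Hence $\phi_0=(1-e^{-2\alpha(t-T)})_+$ satisfies $\Pi\phi_0\ge\phi_0$. Take $\phi=\phi_0\one_{\{t<b\}}$. For $t\ge b$ we have $\phi-\Pi\phi\le0$. For $t<b$,
$$
\phi-\Pi\phi\le\Pi(\phi_0-\phi)\le\int_{b-t}^\infty P\,d\sigma\le Ce^{-\tau(b-t)} .
$$

\emph{Case $\alpha=0$.} Now $\tau=a$, and $P$ is an even probability density. Therefore
$$
\psi(t):=\Pi(t_+)-t_+=\int(\sigma-|t|)_+P(\sigma)\,d\sigma
$$
satisfies $0\le\psi\le Ce^{-a|t|}$. Take the tent function $\phi=(t-T)_+-2(t-b)_++(t-2b+T)_+$. Then $\phi-\Pi\phi\le2\psi(t-b)$.

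In both cases the first line of \eqref{phi} follows by keeping only $\sigma\in(-1,0)$ in the integral defining $\Pi\phi$. This proves the claim. In the variable $x$, the right-hand side of \eqref{test} is then at most
$$
Cr^\tau\int_{B_{r_0}}\max(r,|x|)^{-2a}|x|^{-2s}u\,dx\le Cr^\tau D(r)\le Cr^\tau M(r).\qedhere
$$
\end{proof}

\section{Nonexistence of positive supersolutions}\label{s:ne}
Put $\Lambda=2^{N+1}$. The aim of the next three lemmas is to find a singular supersolution and a number $\lambda\in(0,1)$ such that, for all small $r$,
\begin{equation}\label{level}
(Lu)\big(\{\lambda r\le|x|\le r/\lambda\}\big)\ge c\,\frac{r^{N+\theta}}{M(r)}\int_{2M(r)}^{\Lambda M(r)}f(\sigma)\,d\sigma .
\end{equation}
As $f$ is not monotone, this does not follow from pointwise bounds on $u$.

\begin{Lemma}\label{lem:high}
If $s\ge1$, every singular supersolution satisfies \eqref{level}.
\end{Lemma}
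\begin{proof}
Let $w(x)=u(rx)/M(r)$. By \eqref{grow} we can fix $\lambda$ so that $w\ge\Lambda$ a.e.\ in $B_\lambda$ for all $r\le r_0$. The kernel $|x|^{-2a}$ is superharmonic, because $0<2a\le N-2$. So \eqref{riesz} gives $\Delta w\le Cr^2/M(r)\le1$ in $\calD'(B_3)$ for small $r$.

Let $(\sigma,\sigma+\eta)\subset(2,\Lambda)$, and put
$$
\Theta(\xi)=\min\big((\xi-\sigma)_+,\eta\big),\qquad\Psi(\xi)=\int_\xi^\infty(\eta-\Theta).
$$
On $[0,\infty)$ we have $0\le\Psi\le\Lambda\eta$ and $-\eta\le\Psi'\le0$. Hence the mollifications $w_\delta$ satisfy $\Delta\Psi(w_\delta)\ge|\nabla\Theta(w_\delta)|^2-\eta$ in $B_2$. We integrate this against a cut-off function and let $\delta\to0$. It follows that $\Theta(w)\in H^1(B_1)$ and $\int_{B_1}|\nabla\Theta(w)|^2\le C\eta$.

The mean of $w$ over $B_1$ is $1$, so $\Theta(w)=0$ on at least half of $B_1$. Also $\Theta(w)=\eta$ on $B_\lambda$. The Poincar\'e and Cauchy--Schwarz inequalities yield
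$$
\eta\le C\int_{B_1}|\nabla\Theta(w)|\,dx\le C\eta^{1/2}\,\big|\{x\in B_1\setminus B_\lambda:\ \sigma<w<\sigma+\eta\}\big|^{1/2}.
$$
So the last set has measure at least $c\eta$, for every subinterval of $(2,\Lambda)$. Consequently
$$
\int_{B_1\setminus B_\lambda}f(M(r)w)\,dx\ge c\int_2^\Lambda f(M(r)\sigma)\,d\sigma .
$$
Together with \eqref{super}, this gives \eqref{level}.
\end{proof}

\begin{Lemma}\label{lem:minorant}
Let $s<1$ and suppose that there is a singular supersolution for $f$. Then, for some $c>0$, there is a singular supersolution for $cf$ which is radial in $\R^N$, and which is continuous and nonincreasing in $|x|$ for small $|x|>0$.
\end{Lemma}
\begin{proof}
Let $u$ be the given supersolution. By \eqref{grow}, we can fix $\lambda$ with $\essinf_{B_{\lambda r}}u\ge2M(r)$ for $r\le r_0$. Define
$$
\tilde u(x)=\essinf\{u(y):\ \lambda|x|<|y|<|x|\}.
$$
For $|x|\le r_0$ the choice of $\lambda$ gives $\tilde u(x)=\essinf_{B_{|x|}}u$. So $\tilde u$ is nonincreasing there, and it tends to $\infty$ at the origin.

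Choose $(\lambda_i,O_i)$, $i\ge1$, independently and uniformly at random in $(\lambda,1)\times O(N)$, and put $u_i(x)=u(\lambda_iO_ix)$. For fixed $x\ne0$, the law of $\lambda_iO_ix$ is equivalent to Lebesgue measure on the annulus above. Thus $\inf_iu_i(x)=\tilde u(x)$ almost surely. By Fubini's theorem, there is one sequence for which $\inf_iu_i=\tilde u$ a.e.\ in $\R^N$. Each $u_i$ satisfies
$$
Lu_i\ge\lambda^{2s+\theta}|x|^\theta f(u_i)\quad\text{in }\calD'(B\setminus\{0\}).
$$
By Lemmas \ref{lem:kato} and \ref{lem:remove}, $\tilde u$ is a singular supersolution for $\lambda^{2s+\theta}f$.

By \eqref{riesz} and (F1), the limit of the means of $\tilde u$ over small balls centered at $x$ is a lower semicontinuous function of $x$ near the origin. If the monotone profile of $\tilde u$ had a jump, this limit would equal the midpoint of the jump on the corresponding sphere. That contradicts lower semicontinuity, so the profile is continuous.
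\end{proof}

\begin{Lemma}\label{lem:low}
Let $s<1$, and let $u$ be a radial singular supersolution for $f$ which is continuous and nonincreasing for small $|x|>0$. Then $u$ satisfies \eqref{level}.
\end{Lemma}
\begin{proof}
We may assume that $u$ is continuous and nonincreasing for $0<|x|\le r_0$. Write
$$
w(x)=\frac{u(rx)}{M(r)}=U(t)=e^{at}v(t),\qquad f_r(\sigma)=\frac{r^{2s+\theta}}{M(r)}\,f(M(r)\sigma).
$$
Monotonicity gives $U(0)\le1$ and $U(t)\le e^{Nt}$ for $t\ge0$. By \eqref{grow} there is $b>0$, independent of $r$, with $U(b)\ge\Lambda$. Put $J_i=[-i,b+i]$. For small $r$, the function $U$ is continuous, nondecreasing and bounded by $C$ on $J_4$.

We have $\|w\|_{\Ls}\le C$. Indeed $\int_{B_1}w=|B_1|$, we have $w\le1$ for $1\le|x|\le r_0/r$, and the remaining region contributes at most $Cr^{2s}/M(r)$.

Write the restriction of the radial measure $Lw$ to $\{t\in J_4\}$ as $|x|^{-a-2s}\nu$, and let $\|\nu\|=\nu(\R)$. Testing $Lw\ge0$ with a fixed cut-off function gives $\|\nu\|\le C$. By \eqref{super},
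\begin{equation}\label{nulow}
\nu\ge c\,f_r(U)\,dt\quad\text{on }J_4 .
\end{equation}
By Lemma \ref{lem:solve}, the function $Z=w-|x|^{-a}(E*\nu)$ satisfies $\|Z\|_{\Ls}\le C$, and $LZ=0$ in the interior of $\{t\in J_4\}$. We apply (F2) to $Z$ and recall that $E-S$ is locally Lipschitz. This gives
$$
v=S*\nu+z\quad\text{a.e.\ on }J_3,\qquad\|z\|_{W^{1,\infty}(J_3)}\le C .
$$

Let the subscript $\delta$ denote mollification in $t$. On $J_2$ we have $v_\delta=S*\nu_\delta+z_\delta$, and in particular $S*\nu_\delta\le C$ there. Fix a Lipschitz function $\phi$ with $\one_{J_0}\le\phi\le\one_{J_1}$. The difference $\phi(t)-\phi(t')$ vanishes unless $t$ or $t'$ lies in $J_1$. So Lemma \ref{lem:sym} and \eqref{Sprime} give
\begin{equation}\label{upper}
\int\phi\,\nu_\delta\,(v_\delta'+av_\delta)\,dt\le C\|\nu\|+C\int_{J_1}\nu_\delta\,\big(S*\nu_\delta+\|\nu\|\big)\,dt\le C\|\nu\| .
\end{equation}

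The function $U^\delta=e^{at}v_\delta$ is a superposition of translates of $U$ with nonnegative weights. It is therefore nondecreasing on $J_1$, and it converges to $U$ uniformly there. By \eqref{nulow} and the continuity of $f$ and $U$, we have $\nu_\delta\ge cf_r(U^\delta)-o(1)$ uniformly on $J_0$, as $\delta\to0$ with $r$ fixed. Hence the left-hand side of \eqref{upper} is at least
$$
e^{-ab}\int_0^b\nu_\delta\,(U^\delta)'\,dt\ge c\int_{U(0)}^{U(b)}f_r(\sigma)\,d\sigma-o(1).
$$
We conclude that $\|\nu\|\ge c\int_2^\Lambda f_r$. On the other hand, with $\lambda=e^{-b-4}$, scaling gives
$$
\|\nu\|\le C\,\frac{r^{2s-N}}{M(r)}\,(Lu)\big(\{\lambda r\le|x|\le r/\lambda\}\big).
$$
This proves \eqref{level}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:ne}]
In all cases $\Ds u\ge0$ in $\calD'(B)$, by hypothesis or by Lemma \ref{lem:remove}. Suppose that the conclusion fails. Then $\int_B|x|^{-N}u\,dx=\infty$; in case (i) this follows from (F3). So $u$ is a singular supersolution. Multiplying $f$ by a positive constant does not affect \eqref{C}. By Lemmas \ref{lem:high}--\ref{lem:low}, we may therefore assume that \eqref{level} holds.

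For $j\ge j_0$, with $j_0$ large, put $\rho_j=2^{-j}$, $M_j=M(\rho_j)$ and
$$
m_j=\int_{\lambda \rho_j\le|x|\le \rho_j/\lambda}|x|^{-a-\alpha}\big|\log|x|\big|^\kappa\,d(Lu),\qquad
X_j=\int_{2M_j}^{\Lambda M_j}\frac{f(\sigma)(\log\sigma)^\kappa}{\sigma^{p_*+1}}\,d\sigma .
$$
The annuli have bounded overlap, so Lemma \ref{lem:linear} gives
$$
\Sigma_j:=\sum_{i=j_0}^jm_i\le C(\lambda \rho_j)^\tau M(\lambda \rho_j)\le C\rho_j^\tau M_j .
$$
Next, $N+\theta-a-\alpha=p_*\tau$. Also $\log(\Lambda M_j)\le Cj$, because $M_{j+1}\le2^NM_j$. Thus \eqref{level} gives
$$
m_j\ge c\,j^\kappa\,\frac{\rho_j^{p_*\tau}}{M_j}\int_{2M_j}^{\Lambda M_j}f\,d\sigma\ge c\,(\rho_j^\tau M_j)^{p_*}X_j\ge c\,\Sigma_j^{p_*}X_j .
$$
In particular $X_j=0$ whenever $m_j=0$. Once $\Sigma_{j-1}>0$, we have $X_j\le C\int_{\Sigma_{j-1}}^{\Sigma_j}\xi^{-p_*}d\xi$. Since $p_*>1$, it follows that $\sum_jX_j<\infty$.

Finally, $M_j\to\infty$ and $2M_{j+1}\le\Lambda M_j$. So the intervals $[2M_j,\Lambda M_j]$ cover a half-line, and \eqref{C} holds. This is a contradiction.
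\end{proof}

\section{Existence of positive solutions}\label{s:ex}
We prove Theorem \ref{th:ex} in four steps. Assume \eqref{C} and fix $A>0$.

\medskip\noindent\textbf{Step 1: an equation on the line.}
Put $F(\sigma)=\int_0^\sigma f$ and
$$
\Phi(t)=e^{-(p_*+1)\tau t}F(2Ae^{\tau t}).
$$
By \eqref{C} and Fubini's theorem, $\int_1^\infty t^\kappa\Phi\,dt<\infty$. Since $F$ is nondecreasing, $\Phi(t)\le C\int_t^{t+1}\Phi$. Multiplying $t^\kappa$ by a function that increases slowly enough to infinity, we obtain a locally Lipschitz weight $\ell$ on $[1,\infty)$ with
$$
\ell\ge t^\kappa,\qquad t^{-\kappa}\ell(t)\to\infty,\qquad0\le\ell'\le2\ell,\qquad\int_1^\infty\ell\,\Phi\,dt<\infty .
$$
For $T\ge1$ let $\e=\e(T)=\int_T^\infty\ell\,\Phi\,dt$. Then $\e\to0$ as $T\to\infty$.

Put $H=e^{\alpha t}S$, so that $e^{\alpha t}E=H+Q$. Fix $\rho\in C_c^\infty((-1,0))$ with $\int\rho=1$. For continuous $n$ supported in $[1,\infty)$ with $\int t^\kappa|n|\,dt<\infty$, define
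$$
\tilde n=n-\Big(\int n\,dt\Big)\rho,\qquad Y[n]=A+(H+Q)*\tilde n=w+z,\qquad w=H*n .
$$
The term with $\rho$ is a source outside the unit ball. It keeps $Y[n]$ bounded when $\alpha=0$. Indeed,
$$
Q*\tilde n(t)=\iint\big(Q(t-t')-Q(t-t'')\big)\,n(t')\rho(t'')\,dt'dt'',
$$
so Proposition \ref{prop:E}(c) gives
\begin{equation}\label{z}
\|z-A\|_{L^\infty(\R)}+\|z'\|_{L^\infty(\R)}\le C\int t^\kappa|n|\,dt .
\end{equation}

For $j\ge1$ and $\sigma,t\in\R$, let
\begin{gather*}
f_j(\sigma)=\min\Big(j,\ \inf_{\xi\ge0}\big(f(\xi)+j|\sigma-\xi|\big)\Big),\\
\chi_j(t)=\min\big(1,(t-T)_+,(T+j+2-t)_+\big).
\end{gather*}
The functions $f_j$ are nonnegative, bounded and Lipschitz. On $[0,\infty)$ they increase to $f$ locally uniformly. We consider the equations
\begin{equation}\label{fix}
n=\lambda\,\mathcal T_jn,\qquad\mathcal T_jn:=\chi_j\,e^{-p_*\tau t}f_j\big(e^{\tau t}Y[n]\big),\qquad0\le\lambda\le1 .
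\end{equation}

\medskip\noindent\textbf{Step 2: a priori estimates.}
Let $n$ be a continuous solution of \eqref{fix}. It is nonnegative and has compact support. Put $Y=Y[n]$ and $\calM=\int\ell n\,dt$, and suppose that
\begin{equation}\label{small}
\|Y-A\|_{L^\infty(\R)}\le\delta,\qquad\calM\le\delta,
\end{equation}
where $\delta\in(0,A/2)$ will be fixed below. The constants in this step are independent of $T,j,\lambda$ and $\delta$.

We first check that $n\in H^1(\R)$. Put $\nu=e^{-\alpha t}n$, so that $w=e^{\alpha t}(S*\nu)$. If $n$ belongs to the Sobolev space $H^\sigma$ with $0\le\sigma<1$, then Proposition \ref{prop:E}(b) and \eqref{z} give $Y\in H^{\min(\sigma+2s,1)}_{loc}$. Since $f_j$ and $\chi_j$ are Lipschitz, $n$ has the same regularity. Finitely many steps lead from $\sigma=0$ to $n\in H^1$ and $Y\in H^1_{loc}$.

Let $\psi$ be one of the two weights
$$
\psi=\ell\qquad\text{or}\qquad\psi=e^{-2\alpha(t-t_0)}\one_{\{t>t_0\}},\quad t_0\ge T .
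$$
With $F_j(\sigma)=\int_0^\sigma f_j$ we have
$$
n\,(Y'+\tau Y)=\lambda\chi_j\,e^{-(p_*+1)\tau t}\big(F_j(e^{\tau t}Y)\big)',\qquad0\le e^{-(p_*+1)\tau t}F_j(e^{\tau t}Y)\le\Phi .
$$
An integration by parts gives $|\int\psi n(Y'+\tau Y)\,dt|\le C\e$. For the second weight, the boundary term is at most $\Phi(t_0)\le C\e$. Next write
$$
Y'+\tau Y=e^{\alpha t}(S*\nu)'+g,\qquad g=\alpha w+z'+\tau Y .
$$
By \eqref{z} and \eqref{small}, $0\le w\le C\delta$ and $|g-\tau A|\le C\delta$. Lemma \ref{lem:sym} with $\phi=e^{2\alpha t}\psi$ now yields
\begin{equation}\label{poh}
\Big|\int\psi\,n\,g\,dt-\mathcal I_\psi\Big|\le C\e,
\end{equation}
where
$$
\mathcal I_\psi=\iint_{t'<t}\big(\phi(t)-\phi(t')\big)|S'(t-t')|\,\nu(t)\nu(t')\,dt'dt .
$$

Take first $\psi=\ell$. Then $0\le\phi(t)-\phi(t')\le C(t-t')\phi(t)$ for $1\le t'<t$. By \eqref{Sprime},
$$
\mathcal I_\psi\le C\int\ell\,n\,(w+\calM)\,dt\le C\delta\calM .
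$$
So \eqref{poh} gives $(\tau A-C\delta)\calM\le C\e$. We fix $\delta$ so small that the bracket is at least $\tau A/2$. Then
\begin{equation}\label{mass}
\calM\le C\e .
\end{equation}

For the second weight, $\phi=e^{2\alpha t_0}\one_{\{t>t_0\}}$. Since $S'$ is supported in $[-1,1]$, estimates \eqref{poh} and \eqref{mass} give
\begin{equation}\label{force}
\iint_{t'<t_0<t}|S'(t-t')|\,n(t)n(t')\,dt'dt\le e^{\alpha}\,\mathcal I_\psi\le C\e .
\end{equation}
We claim that, for $0<\eta\le1/2$ and $t\in\R$,
\begin{equation}\label{w}
0\le w(t)\le C\sqrt\e\,\eta^{s/2}+C_\eta\int_{t-1}^{t+1}n\,dt' .
\end{equation}
If $s>1/2$ this is clear, because $H$ is bounded. Let $s\le1/2$, and let $J$ be an interval with $|J|\le1$ and $\int_Jn>0$. Choose $t_0\in J$ so that it splits $\int_Jn$ into two equal parts. Then \eqref{force} and the lower bound in \eqref{Sprime} give $|J|^{2s-2}(\int_Jn)^2\le C\e$, that is,
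$$
\int_Jn\,dt\le C\sqrt\e\,|J|^{1-s}.
$$
By Proposition \ref{prop:E}(b), the region $2^{-i-1}\eta<|t-t'|\le2^{-i}\eta$ therefore contributes at most $C\sqrt\e\,(2^{-i}\eta)^{s/2}$ to $w(t)$. We sum over $i\ge0$ and use that $H$ is bounded outside $[-\eta,\eta]$. This proves \eqref{w}.

By \eqref{z}, \eqref{mass} and \eqref{w} with $\eta=1/2$, we have $\|Y-A\|_\infty+\calM\le C(\e+\sqrt\e)$. We now fix $T$ so large that the right-hand side is less than $\delta$. Then every solution of \eqref{fix} that satisfies \eqref{small} satisfies both inequalities strictly.

\medskip\noindent\textbf{Step 3: the approximate problems.}
Let $X$ be the space of continuous functions on $\R$ supported in $[T,T+j+2]$, with the supremum norm. The affine map $n\mapsto Y[n]$ is continuous from $X$ to $L^\infty(\R)$. By \eqref{z} and since $H\in L^1$, it maps bounded sets to equicontinuous ones. So $\mathcal T_j:X\to X$ is continuous and compact, and $\|\mathcal T_jn\|_\infty\le j$. The set
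$$
\mathcal O=\Big\{n\in X:\ \|n\|_\infty<j+1,\quad\|Y[n]-A\|_\infty<\delta,\quad\int\ell|n|\,dt<\delta\Big\}
$$
is open and bounded, and it contains $0$. By Step 2, \eqref{fix} has no solution on $\partial\mathcal O$. The Leray--Schauder theorem gives $n_j\in\mathcal O$ with $n_j=\mathcal T_jn_j$.

\medskip\noindent\textbf{Step 4: passage to the limit.}
Since $A/2\le Y[n_j]\le2A$ and $f_j\le f$, the functions $n_j$ are locally uniformly bounded. Hence the functions $Y[n_j]$ are locally equicontinuous. Along a subsequence, $Y[n_j]\to Y$ and $n_j\to n$ locally uniformly, where
$$
\frac A2\le Y\le2A,\qquad n=\min\big(1,(t-T)_+\big)\,e^{-p_*\tau t}f(e^{\tau t}Y).
$$
We have $\int\ell n_j\le\delta$ and $t^{-\kappa}\ell\to\infty$, so $\int t^\kappa|n_j-n|\,dt\to0$. It follows that $Y=Y[n]$ and that \eqref{w} holds for $n$.

Letting first $t\to\infty$ and then $\eta\to0$ in \eqref{w}, we see that $w(t)\to0$. For $t\ge0$ we have $|Q(t-t')|\le C(1+|t'|)^\kappa$, so $Q*\tilde n(t)\to0$ by dominated convergence. Since $H*\rho$ has compact support, $Y(t)\to A$ as $t\to\infty$.

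Finally put
$$
u=|x|^{-\tau}Y=A|x|^{-\tau}+|x|^{-a}\,E*(e^{-\alpha t}\tilde n).
$$
By Lemma \ref{lem:solve}, $u\in\Ls$ and $Lu=|x|^{-\tau-2s}\tilde n$ in $\calD'(\R^N)$. The right-hand side is locally integrable. For $|x|<e^{-T-1}$ it equals $|x|^{p_*\tau-\tau-2s}f(u)=|x|^\theta f(u)$. This proves Theorem \ref{th:ex}.\qed

\section{Appendix}\label{s:app}
\subsection{Construction of the radial fundamental solution}
We prove Proposition \ref{prop:E}. For $s<1$, Green functions of the Hardy operator were computed by residues in \cite{ACD}. We use the same method, after splitting off finitely many terms of the Neumann series.

\medskip\noindent\textbf{Step 1: the kernel $k$.}
We have $2\cosh t-2\omega_1=4\sinh^2(t/2)+|\omega-e_1|^2$. So, as $t\to0$, the function $k(t)$ is $O(|t|^{2s-1})$ if $s<1/2$, is $O(|\log|t||)$ if $s=1/2$, and is bounded if $s>1/2$. For $t>0$,
$$
0<-k'(t)=2a\,c_{N,s}\sinh t\int_{S^{N-1}}(2\cosh t-2\omega_1)^{-a-1}d\omega\le a\coth(t/2)\,k(t).
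$$
Restricting the integral to $|\omega-e_1|\le t$ gives $-k'(t)\ge ct^{2s-2}$ on $(0,1)$.

In the strip $|\mathrm{Re}\,z|\le\alpha$ we have $|K(z)|\le K(\mathrm{Re}\,z)\le K(\alpha)=1/\gamma$. Since $k$ is even and positive, equality holds throughout only for $z=\pm\alpha$. These points are simple zeros of $1-\gamma K$ if $\alpha>0$, because $K'(\alpha)>0$. If $\alpha=0$, the origin is a double zero, because $K'(0)=0<K''(0)$.

By \eqref{K} and Stirling's formula, $|K(z)|\le C(1+|z|)^{-2s}$ in closed substrips of $|\mathrm{Re}\,z|<a$. So $1-\gamma K$ has finitely many zeros in each of them. We fix $\beta\in(\alpha,a)$ such that $\pm\alpha$ are its only zeros in $|\mathrm{Re}\,z|\le\beta$.

\medskip\noindent\textbf{Step 2: definition of $E$.}
Fix an integer $m\ge1$ with $2s(m+1)>2$. Writing $k^{*j}$ for convolution powers, put $E=E_0+E_1$, where
$$
E_0=\sum_{j=1}^m\gamma^{j-1}k^{*j},\qquad E_1(t)=\frac1{2\pi i}\int_{\mathrm{Re}\,z=\beta}e^{-zt}\,\frac{\gamma^mK(z)^{m+1}}{1-\gamma K(z)}\,dz .
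$$
Since $k*e^{-zt}=K(z)e^{-zt}$, Fourier inversion gives $E_1-\gamma k*E_1=\gamma^mk^{*(m+1)}$. Also $E_0-\gamma k*E_0=k-\gamma^mk^{*(m+1)}$. Hence $E=k+\gamma k*E$.

The choice of $m$ ensures that $E_1\in C^1(\R)$ and $|E_1|+|E_1'|\le Ce^{-\beta t}$. Moving the contour to $\mathrm{Re}\,z=-\beta$, we get
$$
E_1=c_1e^{-\alpha t}+c_2e^{\alpha t}+E_2\quad\text{if }\alpha>0,\qquad E_1=c_1+c_2t+E_2\quad\text{if }\alpha=0,
$$
with $c_1,c_2\in\R$ and $|E_2|+|E_2'|\le Ce^{\beta t}$. Thus $e^{\alpha t}E_1$ has the properties required of $Q$ in (c).

\medskip\noindent\textbf{Step 3: the singular part.}
Convolution preserves the class of nonnegative even functions that are nonincreasing on $(0,\infty)$. So every $k^{*j}$ belongs to this class. Since $e^{\beta|t|}k\in L^1$, we have $e^{\beta|t|}E_0\in L^1$, and monotonicity gives $E_0(t)\le Ce^{-\beta|t|}$ for $|t|\ge1$.

By Step 1, $tk\in W^{1,1}(\R)$ and $|(tk)'|\le C(k+e^{-\beta|t|})$. Using $tk^{*j}=j\,(tk)*k^{*(j-1)}$, we deduce that $E_0$ is locally Lipschitz away from $0$ and that
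$$
|tE_0'(t)|\le C\big(E_0(t)+e^{-\beta|t|}\big).
$$
Define
$$
S=(E_0-E_0(1))_+,\qquad Q=e^{\alpha t}(E_0-S+E_1).
$$
Then (a) holds, since $-S'\ge-k'$ on $(0,1)$. The function $E_0-S$ is Lipschitz, and both it and its derivative are $O(e^{-\beta|t|})$. Together with Step 2, this proves (c).

The bound on $\widehat S$ follows from $\widehat{E_0}=O((1+|\xi|)^{-2s})$ and $E_0-S\in W^{1,1}(\R)$. If $s>1/2$, then $k$ is bounded, and hence so is $E_0$. If $s\le1/2$, then $k\in L^q$ with $1/q=1-3s/2$. Young's inequality gives $E_0\in L^q$, and monotonicity gives $E_0(t)\le C|t|^{-1/q}$. This proves (b).\qed

\begin{thebibliography}{99}
\footnotesize
\bibitem{AGQ} S. Alarc\'on, J. Garc\'ia-Meli\'an and A. Quaas, Optimal Liouville theorems for supersolutions of elliptic equations with the Laplacian. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 129--158.
\bibitem{ACD} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez and J. Wei, On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo--Pacard program. Duke Math. J. 168 (2019), 3297--3411.
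\bibitem{Atk} F. V. Atkinson, On second-order non-linear oscillations. Pacific J. Math. 5 (1955), 643--647.
\bibitem{BMP} B. Barrios, M. Medina and I. Peral, Some remarks on the solvability of non-local elliptic problems with the Hardy potential. Commun. Contemp. Math. 16 (2014), 1350046.
\bibitem{BDT} H. Brezis, L. Dupaigne and A. Tesei, On a semilinear elliptic equation with inverse-square potential. Selecta Math. (N.S.) 11 (2005), 1--7.
\bibitem{CS} X. Cabr\'e and Y. Sire, Nonlinear equations for fractional Laplacians, I: Regularity, maximum principles, and Hamiltonian estimates. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 23--53.
\bibitem{CWH} H. Chen, Y. Wang and H. Hajaiej, Liouville theorem for semilinear elliptic inequalities with the fractional Hardy operators. arXiv:2303.03246.
\bibitem{CW} H. Chen and T. Weth, The Poisson problem for the fractional Hardy operator: distributional identities and singular solutions. Trans. Amer. Math. Soc. 374 (2021), 6881--6925.
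\bibitem{CC} A. C\'ordoba and D. C\'ordoba, A pointwise estimate for fractionary derivatives with applications to partial differential equations. Proc. Natl. Acad. Sci. USA 100 (2003), 15316--15317.
\bibitem{Fall} M. M. Fall, Semilinear elliptic equations for the fractional Laplacian with Hardy potential. Nonlinear Anal. 193 (2020), 111311; arXiv:1109.5530.
\bibitem{Herb} I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$. Comm. Math. Phys. 53 (1977), 285--294.
\bibitem{JS} M. Jleli and B. Samet, Sharp integral Liouville dichotomy for fractional semilinear inequalities. arXiv:2612.14639.
\bibitem{Land} N. S. Landkof, Foundations of Modern Potential Theory. Springer, 1972.
\bibitem{PP} M. P\'erez-Llanos and A. Primo, Semilinear biharmonic problems with a singular term. J. Differential Equations 257 (2014), 3200--3225.
\bibitem{Sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator. Comm. Pure Appl. Math. 60 (2007), 67--112.
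\bibitem{Tal} G. Talenti, Elliptic equations and rearrangements. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.
\bibitem{Yaf} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities. J. Funct. Anal. 168 (1999), 121--144.
\end{thebibliography}

\end{document}
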